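\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\BL}{\operatorname{BL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bB}{\mathbf B}
\newcommand{\Bss}{\mathbf B^{\mathrm{ss}}}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{On complex near-extremizers of Brascamp--Lieb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Brascamp--Lieb inequality has an extremizer, then every complex-valued near-extremizer is close to an exact one, at the optimal rate. The data whose complex near-extremizers are all nearly Gaussian are characterized, whether or not extremizers exist. Both results rest on a dimension-free stability theorem for arbitrary linear functional equations modulo one.
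\end{abstract}
\maketitle

\section{Statement of principal results}

Complex-valued functions give equality in a Brascamp--Lieb inequality exactly when their moduli do so and their phases solve a linear functional equation modulo one. The fact that radial product functions are Gaussian, which Christ \cite{Cradial} made quantitative, can be derived from one instance of this principle. Here the principle is made quantitative in general.

A \emph{datum} $\bB$ consists of linear surjections $B_j:H\to H_j$ of Euclidean spaces and exponents $p_j\in(1,\infty)$, for $1\le j\le m$. A tuple $\bff=(f_j)$ of complex-valued functions is \emph{normalized} if $\|f_j\|_{L^{p_j}(H_j)}=1$ for all $j$. Set
\[
\Lambda(\bff)=\int_H\prod_j f_j(B_jx)\,dx,\qquad \BL=\sup|\Lambda(\bff)|,
\]
the supremum being over normalized tuples. We always assume that $\BL<\infty$. For normalized tuples define
\[
\delta(\bff)=1-\frac{|\Lambda(\bff)|}{\BL},\qquad
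\dist(\bff,\bg)^2=\sum_j\|f_j^\sharp-g_j^\sharp\|_2^2,
\]
where $f_j^\sharp=|f_j|^{p_j/2}\operatorname{sgn}f_j$. For nonnegative functions this is the Hellinger distance between the densities $f_j^{p_j}$ and $g_j^{p_j}$. Let $\mathfrak E$ be the set of normalized complex-valued tuples with $\delta=0$.

\begin{theorem}\label{thm:A}
For any datum with $\mathfrak E\ne\emptyset$ there exists $c>0$ such that every normalized complex-valued tuple satisfies
\[
\delta(\bff)\ge c\,\dist(\bff,\mathfrak E)^2 .
\]
\end{theorem}

The Mazur map $f\mapsto f^\sharp$ is a uniform homeomorphism of unit spheres, and its modulus of continuity converts the conclusion into
\[
\delta(\bff)\ge c\inf_{\bh\in\mathfrak E}\sum_j\|f_j-h_j\|_{p_j}^{\max(2,p_j)}.
\]
The power $2$ cannot be lowered, and in Lebesgue norms it must be raised when $p_j>2$; see the examples in \cite[\S3]{BC}.

The second theorem does not require extremizers to exist. A subspace $V\subset H$ is \emph{critical} if $\dim V=\sum_jp_j^{-1}\dim B_jV$. Choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_s=H$ of critical subspaces. Let $\bB^{(i)}$ be the induced datum
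\[
B_j^{(i)}:V_i/V_{i-1}\to B_jV_i/B_jV_{i-1},
\]
and let $\Bss$ be the direct sum of the $\bB^{(i)}$. Up to changes of variables, $\Bss$ does not depend on the chain. It equals $\bB$ when $\bB$ is \emph{simple}, that is, when $s=1$.

A \emph{relation of degree $\ell$} for a datum is a tuple of real homogeneous polynomials $Q_j$ of degree $\ell$, not all zero, with $\sum_jQ_j\circ B_j=0$. Let $\mathfrak G_k$ be the set of normalized tuples $(g_je^{2\pi iP_j})$ in which each $g_j$ is a positive Gaussian, not necessarily centered, and each $P_j$ is a real polynomial of degree at most $k$.

\begin{theorem}\label{thm:B}
For any datum and any $k\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\dist(\bff^\nu,\mathfrak G_k)\to0$ for every normalized sequence with $\delta(\bff^\nu)\to0$.
\item[(b)] There exists $C<\infty$ such that every normalized $\bff$ satisfies
\[
\inf_{\bh\in\mathfrak G_k}\big(\dist(\bff,\bh)^2+\delta(\bh)\big)\le C\delta(\bff).
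\]
\item[(c)] $\Bss$ has no relation of degree $k+1$.
\end{enumerate}
\end{theorem}

For $k=1$, property (a) is the \emph{complex Gaussian-stability} of Bennett and Christ \cite{BC}. They proved that it holds when all $p_j<2$, and observed that quadratic relations can destroy it. Theorem~\ref{thm:B} characterizes it completely. For example, take $m>n\ge2$ generic linear forms on $\R^n$ with $p_j=m/n$. This datum is complex Gaussian-stable if and only if $m\le n(n+1)/2$, whereas the theorem of \cite{BC} covers $m<2n$.

The case $k=2$ contains the situation of \cite{Cradial}. If $f\otimes g$ is nearly radial, then $(f,g,\bar f,\bar g)$ nearly extremizes the datum formed by $x$, $y$, $(x\pm y)/\sqrt2$ with all $p_j=2$. That datum has no cubic relation.

The main work lies in the next result. Write $\T=\R/\mathbb Z$, and let $\ang t$ be the distance from $t$ to $\mathbb Z$. A linear map on $H$ acts on $H\otimes\R^d$ through the first factor.

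\begin{theorem}\label{thm:P}
For any linear surjections $B_j:H\to H_j$, $1\le j\le m$, there exists $C<\infty$ with the following property. Let $d\ge1$, let $x$ be a standard Gaussian vector in $H\otimes\R^d$, and let $u_j:H_j\otimes\R^d\to\T$ be measurable. Then there are measurable $v_j:H_j\otimes\R^d\to\T$ such that $\sum_jv_j(B_jx)=0$ almost surely and
\[
\sum_j\E\ang{u_j(B_jx)-v_j(B_jx)}^2\le C\,\E\Big\langle\sum_ju_j(B_jx)\Big\rangle^2 .
\]
\end{theorem}

The constant is independent of $d$, and no transversality is assumed. The exact solutions may therefore involve arbitrary measurable functions as well as polynomials of high degree. The proof does not need to classify them.

For nonnegative functions, Theorem~\ref{thm:A} is due to Ammari \cite{A} and the counterpart of Theorem~\ref{thm:B} to Ammari and Figalli \cite{AF}. We use both, and our contribution is the treatment of phases. Earlier results for complex functions concern Young's inequality \cite{Cyoung}, radial products \cite{Cradial}, Gowers--Host--Kra norms \cite{ET,N}, and exponents below $2$ \cite{BC}. Austin \cite{Austin} studied such functional equations, including qualitative stability, on compact abelian groups. The linearization of Theorem~\ref{thm:P} follows from a theorem of Hartz \cite{H}. Our passage from local to global estimates is a random version of the continuity argument of Christ \cite{CRS}, which is also used in \cite{AF}; the path is supplied by the localization process of \cite{Eldan}.

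Our constants are not explicit. Data that have no extremizer and violate (c) for every $k$ receive no positive statement here.

\section{Some notation}

Put $e(t)=e^{2\pi it}$, so that $4\ang t\le|e(t)-1|\le2\pi\ang t$.

An \emph{arrangement} is a tuple of subspaces $E_1,\dots,E_m\subset H$. For a subspace $W$, let $\pi_W$ be the orthogonal projection onto $W$, and write $x_W=\pi_Wx$. Functions of $B_jx$ are the same as functions of $x_{E_j}$, where $E_j=(\ker B_j)^\perp$. We pass freely between the two descriptions.

A \emph{phase tuple} $u=(u_j)$ consists of measurable $\T$-valued functions $u_j$ of $x_{E_j}$. With $x$ standard Gaussian, set
\[
Su=\sum_ju_j,\qquad \sigma(u)=\E\ang{Su}^2,\qquad \|u\|^2=\sum_j\E\ang{u_j}^2 .
\]
For a set $\mathcal V$ of phase tuples let $D_{\mathcal V}(u)=\inf_{v\in\mathcal V}\|u-v\|^2$. Let $\mathcal Z$ be the group of all $v$ with $Sv=0$ almost everywhere. Theorem~\ref{thm:P} is equivalent to the inequality $D_{\mathcal Z}\le C\sigma$.

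Two data are \emph{equivalent} if they differ by invertible linear changes of variables in $H$ and the $H_j$. Such changes preserve $\delta$, $\dist$ and $\mathfrak G_k$, once the functions are renormalized. A datum is \emph{geometric} if $B_jB_j^*=I$ and $\sum_jp_j^{-1}B_j^*B_j=I$. We use the following facts from \cite{BCCT}.
\begin{itemize}
\item $\BL<\infty$ if and only if $\dim V\le\sum_jp_j^{-1}\dim B_jV$ for all subspaces $V$, with equality for $V=H$. In that case $\BL$ is the product of the constants of the data $\bB^{(i)}$, each of which is simple.
\item Simple data, and data that have extremizers, are equivalent to geometric data. Geometric data have Gaussian extremizers.
\item A critical subspace of a geometric datum is invariant under every $B_j^*B_j$.
\end{itemize}

\section{Preliminary lemmas}

\begin{lemma}\label{lem:hyp}
Let $V,V'\subset H$ be subspaces and $W=V\cap V'$. Choose $\varrho<1$ with $\|\pi_{V\ominus W}\pi_{V'\ominus W}\|\le\varrho$, and define $\kappa\in(0,\frac12]$ by $\frac12+\kappa=(1+\varrho)^{-1}$. Let $F=F(x_V)$ and $G=G(x_{V'})$ take values in $[0,1]$, and let $\bar F,\bar G$ be their conditional expectations given $x_W$. Then for every $d$,
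\[
\E[FG\mid x_W]\le\bar G^\kappa(\bar F+\bar G).
\]
\end{lemma}

\begin{proof}
The vectors $x_{V\ominus W}$ and $x_{V'\ominus W}$ are jointly independent of $x_W$, and their cross-covariance has norm at most $\varrho$. By Nelson's hypercontractive inequality \cite{Nelson}, the left side is at most the product of the conditional $L^{1+\varrho}$ norms of $F$ and $G$. Since $0\le F,G\le1$, this product is at most $(\bar F\bar G)^{1/2+\kappa}\le\bar G^\kappa(\bar F\bar G)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $a_1,\dots,a_m\in[-\frac12,\frac12]$, $b\in\R$ and $t=b+\sum_ja_j$, then
\[
t^2\le9\ang t^2+C_m\Big(b^4+\sum_{i<j}a_i^2a_j^2\Big).
\]
\end{lemma}

\begin{proof}
If $|b|\le\frac18$ and at most one $|a_j|$ exceeds $(8m)^{-1}$, then $|t|\le\frac34$, so $|t|\le3\ang t$. Otherwise the quantity in parentheses is at least $(8m)^{-4}$, while $t^2\le 2+2b^4+m^2$.
\end{proof}

\begin{lemma}\label{lem:poly}
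Let $d=1$. For each $k$ there exist $\eta>0$ and $C<\infty$ such that, if $Q$ is a real polynomial on $H$ of degree at most $k$ with $\E\ang Q^2\le\eta$, then $\|Q-q\|_2^2\le C\,\E\ang Q^2$ for some integer $q$.
\end{lemma}

\begin{proof}
Suppose that $\E\ang{Q_\nu}^2\to0$. Then $\E e(Q_\nu)\to1$. By van der Corput's lemma for polynomial phases \cite[Ch.~VIII]{Stein}, the nonconstant coefficients of $Q_\nu$ remain bounded. After subtracting integers we may assume that the constant terms are bounded too. Any limit point takes only integer values and so is an integer constant.

Hence $\|Q-q\|_2$ is as small as we please for some $q$, provided that $\eta$ is small. Lemma~\ref{lem:lift} and the equivalence of norms on polynomials give $\|Q-q\|_2^2\le9\E\ang Q^2+C\|Q-q\|_2^4$. The last term can be absorbed.
\end{proof}

The next lemma separates phases from moduli. Its constants depend only on the exponents.

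\begin{lemma}\label{lem:mod}
Let $\bff,\bg$ be normalized, with $f_j=|f_j|e(u_j)$, $\Lambda(\bff)\ge0$ and $g_j\ge0$. Suppose that
\[
\delta(\bff)+\delta(\bg)+\dist(|\bff|,\bg)^2\le\eps\le\tfrac12 .
\]
Put $G=\BL^{-1}\prod_jg_j\circ B_j$. Let $G_j$ be the density of the image of $G\,dx$ under $B_j$, and let $\mu$ be the probability measure proportional to $G\,dx$. Then
\begin{equation}\label{eq:mod1}
\|g_j^\sharp-G_j^{1/2}\|_2^2\le C\eps,\qquad \int\ang{Su}^2\,d\mu\le C\eps .
\end{equation}
Moreover, for any phase tuple $v$, the tuple $\bh=(g_je(v_j))$ satisfies
\begin{equation}\label{eq:mod2}
\dist(\bff,\bh)^2+\delta(\bh)\le C\eps+C\sum_j\int\ang{u_j-v_j}^2\circ B_j\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\int G=1-\delta(\bg)\in[\frac12,1]$. Fix $j$ and write $p=p_j$. Regarding $\Lambda/\BL$ as a linear functional of its $j$th argument shows that $G_j=g_jr$ with $r\ge0$ and $\|r\|_{p'}\le1$. With $\alpha=2/(p+1)$ we have
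\[
g_jr=(g_j^\sharp G_j^{1/2})^\alpha(r^{p'})^{1-\alpha}.
\]
H\"older's inequality gives $\int g_j^\sharp G_j^{1/2}\ge(1-\eps)^{1/\alpha}$. This proves the first bound in \eqref{eq:mod1}.

Let $F=\BL^{-1}\prod_j|f_j|\circ B_j$. Since $\int F\le1$ and $\int Fe(Su)\ge1-\eps$, we have $\int F|e(Su)-1|^2\le2\eps$. Let $\Omega_j=\{|f_j|^\sharp<g_j^\sharp/2\}$. Then $\int_{\Omega_j}(g_j^\sharp)^2\le4\eps$, and hence $\int_{\Omega_j}G_j\le C\eps$. Outside $\bigcup_jB_j^{-1}\Omega_j$ we have $G\le4^mF$. The second bound follows.

Finally, the first bound gives
\[
\|f_j^\sharp-h_j^\sharp\|_2\le C\eps^{1/2}+\|G_j^{1/2}(e(u_j)-e(v_j))\|_2,
\]
while $\delta(\bh)\le\delta(\bg)+C\int\ang{Sv}^2d\mu$. Since $\ang{Sv}\le\ang{Su}+\sum_j\ang{u_j-v_j}$, we obtain \eqref{eq:mod2}.
\end{proof}

\section{From local to global}

It will suffice to study phase tuples that are already close to the target class. The reason is that the hypothesis survives a random magnification, whereas any measurable function looks constant at small scales.

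\begin{proposition}\label{prop:global}
Let $\mathcal V$ be a set of phase tuples that contains all constant tuples with sum zero and is invariant under all substitutions $x\mapsto z+sx$, $s>0$. Let $C\ge1$ and $\eta>0$. Suppose that $D_{\mathcal V}(u)\le C\sigma(u)$ whenever $D_{\mathcal V}(u)\le\eta$ and $\sigma(u)\le\eta$. Then for all $u$,
\[
D_{\mathcal V}(u)\le C\max(1,m/\eta)\,\sigma(u).
\]
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(u)$. Since $D_{\mathcal V}\le m/4$, we may assume that $2C\sigma<\eta$. Let $Z_t$ be Brownian motion in $H\otimes\R^d$, started at $0$. For $0\le t<1$, let $\gamma_t$ be the conditional law of $Z_1$ given the path up to time $t$. It is Gaussian with mean $Z_t$ and covariance $(1-t)I$. Define $D_t$ and $\sigma_t$ like $D_{\mathcal V}(u)$ and $\sigma(u)$, but using $\gamma_t$. By the invariance of $\mathcal V$, the hypothesis applies to the pair $(D_t,\sigma_t)$.

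The map $t\mapsto\gamma_t$ is continuous in total variation and all integrands are uniformly bounded. Therefore $D_t$ and $\sigma_t$ are continuous. Since $\sigma_t$ is a nonnegative martingale with $\sigma_0=\sigma$, Doob's inequality shows that $\sup_t\sigma_t\le2\sigma$ with probability at least $\frac12$.

Put $a_j=u_j(Z_1)$. By martingale convergence, $\int e(u_j)\,d\gamma_t\to e(a_j)$ almost surely as $t\to1$. Hence $\int\ang{u_j-a_j}^2d\gamma_t\to0$, and $\sigma_t\to\ang{Sa}^2$. The constant tuple $a-(Sa,0,\dots,0)$ belongs to $\mathcal V$, so $\limsup_{t\to1}D_t\le\lim_{t\to1}\sigma_t$.

Fix a path with all these properties. Then $D_t<\eta$ for $t$ near $1$. If $D_t=\eta$ for some $t$, the hypothesis gives $\eta\le C\sigma_t\le2C\sigma$, a contradiction. Thus $D_0<\eta$, and the hypothesis gives $D_0\le C\sigma$.
\end{proof}

\section{Spectral analysis}

We next treat the equation for real-valued functions. The $\ell$th Wiener chaos of $x$ is identified isometrically with $\Sym^\ell(H\otimes\R^d)$. Under this identification, functions of $x_E$ correspond to $\Sym^\ell(E\otimes\R^d)$.

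\begin{lemma}\label{lem:linear}
For each arrangement there exists $C<\infty$, independent of $d$, with the following property. For any real $\phi_j=\phi_j(x_{E_j})$ in $L^2$ there are real $\psi_j=\psi_j(x_{E_j})$ with
\[
\sum_j\psi_j=0,\qquad \sum_j\|\phi_j-\psi_j\|_2^2\le C\Big\|\sum_j\phi_j\Big\|_2^2 .
\]
\end{lemma}

\begin{proof}
Hartz \cite{H} proved that for any finitely many subspaces $V_j\subset\mathbb C^n$, the algebraic sum of the full Fock spaces $\bigoplus_{\ell\ge0}V_j^{\otimes\ell}$ is closed. Apply this to the complexifications of the $E_j$. By the open mapping theorem, the nonzero singular values of the addition maps
\[
\bigoplus_jE_j^{\otimes\ell}\to H^{\otimes\ell}
\]
are bounded below uniformly in $\ell$. Tensoring with the identity of $(\R^d)^{\otimes\ell}$ does not change these values. The resulting maps commute with permutations of the $\ell$ factors, so the bound persists on symmetric tensors. Sum over $\ell$, and let $\psi$ be the orthogonal projection of $\phi$ onto the kernel of addition.
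\end{proof}

That constant need not be locally bounded as the arrangement varies. For Theorem~\ref{thm:B} we need a variant whose constant is. Let $\Pi_k$ be the orthogonal projection onto polynomials of degree at most $k$.

\begin{lemma}\label{lem:uniform}
Let $d=1$, and let $(E_j^\circ)$ have no relation of degree $k+1$. There exist $\varrho<1$ and $C<\infty$ such that every arrangement sufficiently close to $(E_j^\circ)$ satisfies $\|\pi_{E_i}\pi_{E_j}\|\le\varrho$ for $i\ne j$, and
\[
\sum_j\|\phi_j-\Pi_k\phi_j\|_2^2\le C\Big\|Q+\sum_j\phi_j\Big\|_2^2
\]
for all real $\phi_j=\phi_j(x_{E_j})$ in $L^2$ and all polynomials $Q$ of degree at most $k$.
\end{lemma}

\begin{proof}
A nonzero $a\in E_i^\circ\cap E_j^\circ$ with $i\ne j$ would give a relation with terms $\pm(a\cdot x)^{k+1}$. So there is no such $a$, and the first assertion follows.

It remains to show that $\|\sum_j\psi_j\|^2\ge c\sum_j\|\psi_j\|^2$ for $\psi_j\in\Sym^\ell E_j$, uniformly in $\ell>k$. For large $\ell$ this holds because the inner product of $\psi_i$ and $\psi_j$ is at most $\varrho^\ell\|\psi_i\|\|\psi_j\|$ in absolute value. For each of the finitely many other $\ell$, it suffices by continuity that $(E_j^\circ)$ has no relation of degree $\ell$. But differentiating such a relation $\ell-k-1$ times in a suitable direction would produce one of degree $k+1$.
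\end{proof}

\section{Perturbation analysis}

If the $u_j$ are lifted to $[-\frac12,\frac12)$, the equation modulo one differs from the linear equation only where two of the lifts are large at once. By Lemma~\ref{lem:hyp}, this coincidence is negligible unless it is caused by the variables that the two functions share. We control those variables by induction over the intersections of the $E_j$.

\begin{proof}[Proof of Theorem~\ref{thm:P}]
We argue by induction on $n=\dim H$, for all arrangements at once. If $n=0$, the $u_j$ are constants and it suffices to subtract $Su$ from $u_1$. Let $n\ge1$. All constants below are independent of $d$.

Write $D=D_{\mathcal Z}(u)$ and $\sigma=\sigma(u)$. By Proposition~\ref{prop:global}, it suffices to prove that $D\le C\sigma$ when $D\le\eta_0/2$, for some $\eta_0>0$. We may assume that $0<\sigma<D$. After subtracting an element of $\mathcal Z$ from $u$, we have
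\begin{equation}\label{eq:min}
U:=\|u\|^2\le D+\sigma\le\eta_0 .
\end{equation}

Let $\mathcal L$ consist of $\{0\}$ and the intersections of all nonempty subfamilies of the $E_j$. Fix $\kappa>0$ for which Lemma~\ref{lem:hyp} holds for all pairs from $\mathcal L$. For $W\in\mathcal L$ define
\[
J_W=\{j:W\subset E_j\},\qquad S_Wu=\sum_{j\in J_W}u_j,\qquad
c_W=\sum_{j\in J_W}\E[\ang{u_j}^2\mid x_W].
\]
Thresholds $0<\eta_0\le\eta_1\le\dots\le\eta_n\le1$ will be chosen at the end. The constants $C,C_0,C_1,C_2$ in Steps 1 through 3 do not depend on them. Put
\[
A_W=\{c_W>\eta_{\dim W}\},\qquad \beta_\ell=\sum_{W\in\mathcal L,\ \dim W\le\ell}\Pr(A_W).
\]
The event $A_W$ is determined by $x_W$. Since $c_{\{0\}}=U$, \eqref{eq:min} gives $\beta_0=0$.

\medskip
\emph{Step 1: correction on fibers.} We claim that for $\{0\}\ne W\in\mathcal L$,
\begin{equation}\label{eq:fiber}
\E[\one_{A_W}c_W]\le C_0\,\E[\one_{A_W}\ang{S_Wu}^2]+2\sigma .
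\end{equation}
For each value $w$ of $x_W$, the functions $u_j(w,\cdot)$ with $j\in J_W$ form a phase tuple for the arrangement $(E_j\ominus W)_{j\in J_W}$ in $W^\perp$. The induction hypothesis applies to this arrangement. Let $(v^\nu)_{\nu\ge1}$ be a dense sequence in its group of exact solutions, which is separable. Let $\nu(w)$ be the first index for which
\[
\|u(w,\cdot)-v^\nu\|^2\le C_0\,\E[\ang{S_Wu}^2\mid x_W=w]+\sigma .
\]
This is a measurable function of $w$.

For $j\in J_W$, define $v_j=v_j^{\nu(x_W)}(x_{E_j\ominus W})$ on $A_W$ and $v_j=0$ elsewhere. For all other $j$ put $v_j=0$. Each $v_j$ is a function of $x_{E_j}$, because $W\subset E_j$ for $j\in J_W$. Also $Sv=0$. Thus $v\in\mathcal Z$, and \eqref{eq:min} gives
\[
U-\sigma\le\|u-v\|^2\le U-\E[\one_{A_W}c_W]+C_0\,\E[\one_{A_W}\ang{S_Wu}^2]+\sigma .
\]
This proves \eqref{eq:fiber}.

\medskip
\emph{Step 2: a recursion for $\beta_\ell$.} Let $V\in\mathcal L$, let $F=F(x_V)$ take values in $[0,1]$, and suppose that $W'=V\cap E_i$ has dimension at most $\ell$. Outside $A_{W'}$ we have $\E[\ang{u_i}^2\mid x_{W'}]\le c_{W'}\le\eta_\ell$. Lemma~\ref{lem:hyp} therefore gives
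\begin{equation}\label{eq:cross}
\E[F\ang{u_i}^2]\le\beta_\ell+\eta_\ell^\kappa(\E F+U).
\end{equation}

Now let $\dim W=\ell\ge1$. If $i\notin J_W$, then $\dim(W\cap E_i)\le\ell-1$. Moreover, $\Pr(A_W)\le U/\eta_\ell$ by Markov's inequality. Insert $S_Wu=Su-\sum_{i\notin J_W}u_i$ into \eqref{eq:fiber}, and apply \eqref{eq:cross} with $F=\one_{A_W}$. This yields
\[
\eta_\ell\Pr(A_W)\le C\big(\sigma+\beta_{\ell-1}+\eta_{\ell-1}^\kappa U/\eta_\ell\big).
\]
Summing over $W$, we obtain
\begin{equation}\label{eq:rec}
\beta_\ell\le C_1\eta_\ell^{-2}\big(\sigma+\beta_{\ell-1}+\eta_{\ell-1}^\kappa U\big),\qquad1\le\ell\le n .
\end{equation}

\medskip
\emph{Step 3: linearization.} Let $\phi_j$ be the lift of $u_j$ to $[-\frac12,\frac12)$. The tuple $\psi$ supplied by Lemma~\ref{lem:linear} reduces modulo one to an element of $\mathcal Z$. By Lemma~\ref{lem:lift},
\[
D\le C\Big\|\sum_j\phi_j\Big\|_2^2\le C\sigma+C\sum_{i<j}\E[\ang{u_i}^2\ang{u_j}^2].
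\]
Apply \eqref{eq:cross} with $F=\ang{u_j}^2$ and $\ell=n$. Together with \eqref{eq:min}, this gives
\begin{equation}\label{eq:top}
U\le C_2(\sigma+\beta_n+\eta_n^\kappa U).
\end{equation}

\medskip
\emph{Step 4: choice of thresholds.} Set $K_n=C_2$ and $\eta_{n+1}=1$. For $\ell=n,n-1,\dots,0$ in turn, choose $\eta_\ell\le\eta_{\ell+1}$ so that $K_\ell\eta_\ell^\kappa\le(2n+2)^{-1}$. If $\ell\ge1$, then put $K_{\ell-1}=K_\ell(1+C_1\eta_\ell^{-2})$. Starting from \eqref{eq:top} and using \eqref{eq:rec}, downward induction gives
\[
U\le K_\ell(\sigma+\beta_\ell)+\frac{n-\ell+1}{2n+2}\,U .
\]
At $\ell=0$ this reads $U\le K_0\sigma+U/2$. Hence $D\le U\le2K_0\sigma$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $d=1$, and let $(E_j^\circ)$ have no relation of degree $k+1$. There exists $C<\infty$ such that every arrangement sufficiently close to $(E_j^\circ)$ satisfies $D_{\mathcal P}\le C\sigma$. Here $\mathcal P$ is the set of tuples of real polynomials $P_j(x_{E_j})$ of degree at most $k$, reduced modulo one.
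\end{proposition}

\begin{proof}
By Proposition~\ref{prop:global}, we may assume that $D=D_{\mathcal P}(u)$ and $\sigma=\sigma(u)$ are at most a small $\eta$. We may also assume that $D>0$. Choose $P$ with $\|u-P\|^2\le2D$, and let $\phi_j$ be the lift of $u_j-P_j$ to $[-\frac12,\frac12)$.

The polynomial $Q=\sum_jP_j$ satisfies $\E\ang Q^2\le C(D+\sigma)$. By Lemma~\ref{lem:poly}, after an integer is subtracted from $P_1$, we have $\|Q\|_4^4\le C(D+\sigma)^2$. For $i\ne j$, Lemma~\ref{lem:hyp} with $W=\{0\}$ gives $\E\phi_i^2\phi_j^2\le CD^{1+\kappa}$. By Lemma~\ref{lem:uniform}, $\kappa$ is uniform near $(E_j^\circ)$.

The tuple $(P_j+\Pi_k\phi_j)$ lies in $\mathcal P$, and $Q+\sum_j\phi_j=Su$ modulo one. Lemmas~\ref{lem:uniform} and~\ref{lem:lift} therefore give
\[
D\le C\Big\|Q+\sum_j\phi_j\Big\|_2^2\le C\big(\sigma+(D+\sigma)^2+D^{1+\kappa}\big).
\]
For small $\eta$, this implies that $D\le C\sigma$.
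\end{proof}

\section{Compactness and conclusion of the proofs}

We quote three results about nonnegative normalized tuples.
\begin{enumerate}
\item[(I)] Ammari \cite[Theorem 1.1]{A}. If the datum has extremizers, then $\inf_{\bg}\dist(\bff,\bg)^2\le C\delta(\bff)$, where $\bg$ runs over the nonnegative normalized extremizers.
\item[(II)] Ammari and Figalli \cite[Theorem 1.1]{AF}. If there are no critical subspaces $V\subset V'$ with $\dim V'=\dim V+1$, then $\inf_{\bg}(\dist(\bff,\bg)^2+\delta(\bg))\le C\delta(\bff)$, where $\bg$ runs over the normalized tuples of positive Gaussians.
\item[(III)] Valdimarsson \cite{V}. Let the datum be geometric, with $B_j=\pi_{E_j}$. There is an orthogonal decomposition $H=L_0\oplus\dots\oplus L_r$ in which each $L_i$ with $i\ge1$ is either contained in or orthogonal to each $E_j$. Every nonnegative extremizer has the form
\[
g_j(y)^{p_j}=\theta_j\,e^{-My_{L_0}\cdot(y_{L_0}-b)}\prod_{i\ge1:\,L_i\subset E_j}h_i(y_{L_i}).
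\]
Here $\theta_j>0$, $b\in L_0$, the $h_i\ge0$ are integrable, and $M$ is positive definite on $L_0$ and commutes there with every $\pi_{E_j}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that the datum is geometric, that $\Lambda(\bff)\ge0$, and that $\delta(\bff)$ is small. Let $\eps>\delta(\bff)$ be small. Since $\delta(|\bff|)\le\delta(\bff)$, (I) provides a nonnegative extremizer $\bg$ with $\dist(|\bff|,\bg)^2\le C\eps$. Let $u$ and $\mu$ be as in Lemma~\ref{lem:mod}.

By (III) and the identity $\sum_jp_j^{-1}\pi_{E_j}=I$, we have $\mu=\mu_0\otimes\dots\otimes\mu_r$. Here $\mu_0$ is the image of the standard Gaussian measure on $L_0$ under $T_0x=b/2+(2M)^{-1/2}x$. For $i\ge1$, the measure $\mu_i$ has density proportional to $h_i$. It is nonatomic, so there is an isomorphism of measure spaces $T_i$ carrying the standard Gaussian measure on $L_i$ to $\mu_i$.

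The map $T=(T_0,\dots,T_r)$ carries the standard Gaussian measure on $H$ to $\mu$. Since
\[
E_j=(E_j\cap L_0)\oplus\bigoplus_{i\ge1:\,L_i\subset E_j}L_i
\]
and $M$ commutes with $\pi_{E_j}$, composition with $T$ maps the functions of $x_{E_j}$ bijectively onto the functions of $x_{E_j}$, modulo null sets. Theorem~\ref{thm:P} therefore holds for $\mu$, with a constant independent of $\bg$.

By \eqref{eq:mod1}, there is thus a phase tuple $v$ with $Sv=0$ almost everywhere with respect to $\mu$, and with $\sum_j\int\ang{u_j-v_j}^2d\mu\le C\eps$. The tuple $\bh=(g_je(v_j))$ belongs to $\mathfrak E$, and \eqref{eq:mod2} gives $\dist(\bff,\bh)^2\le C\eps$. Let $\eps$ decrease to $\delta(\bff)$.
\end{proof}

To prove Theorem~\ref{thm:B} we must identify the limits of rescaled data. Identify each quotient in the definition of $\Bss$ with an orthogonal complement. Then $B_j$ is block upper triangular, with diagonal blocks $B_j^{(i)}$. Multiplying block $(i,i')$ by $t^{i'-i}$, for $t>0$, produces a datum $\bB^t$ equivalent to $\bB$. The diagonal blocks are unchanged, so
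\begin{equation}\label{eq:deg}
\BL(\bB^t)=\BL(\Bss),\qquad \bB^t\to\Bss\ \text{ as }t\to0 .
\end{equation}
The next lemma is the form that we need of the uniqueness of semisimplification, familiar from the theory of quiver representations \cite{K}.

\begin{lemma}\label{lem:limit}
If data $\bB^\nu$ equivalent to $\bB$ converge to a geometric datum $\bB^\circ$, then $\bB^\circ$ is equivalent to $\Bss$.
\end{lemma}

\begin{proof}
Transport the chain $(V_i)$ to a chain $(V_i^\nu)$ for $\bB^\nu$. Along a subsequence, $V_i^\nu\to V_i^\circ$ and $B_j^\nu V_i^\nu\to Y_{ij}\supset B_j^\circ V_i^\circ$. Then
\[
\dim V_i^\circ\le\sum_jp_j^{-1}\dim B_j^\circ V_i^\circ\le\sum_jp_j^{-1}\dim Y_{ij}=\dim V_i^\circ .
\]
So $V_i^\circ$ is critical and $B_j^\circ V_i^\circ=Y_{ij}$. Since $\bB^\circ$ is geometric, it is the direct sum of its restrictions to the spaces $X_i^\circ=V_i^\circ\ominus V_{i-1}^\circ$. The $i$th restriction is the limit of the $i$th diagonal blocks of the $\bB^\nu$.

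Fix $i$ and put $X=V_i/V_{i-1}$. Take isomorphisms $T^\nu:X\to V_i^\nu\ominus V_{i-1}^\nu$ that implement the equivalence of these blocks with $\bB^{(i)}$, scaled to have norm one. A subsequence converges to a nonzero map $T:X\to X_i^\circ$, and $B_j^\circ T$ vanishes on $\ker B_j^{(i)}$. With $N=\ker T$, it follows that
\[
\dim B_j^\circ TX\le\dim B_j^{(i)}X-\dim B_j^{(i)}N .
\]
Consequently
\[
\dim X-\dim N\le\sum_jp_j^{-1}\dim B_j^\circ TX\le\dim X-\sum_jp_j^{-1}\dim B_j^{(i)}N .
\]
Thus $N$ is critical for the simple datum $\bB^{(i)}$. Since $N\ne X$, we have $N=\{0\}$. So $T$ is an isomorphism. It maps $\ker B_j^{(i)}$ into $X_i^\circ\cap\ker B_j^\circ$, and these two spaces have the same dimension. Hence $T$ defines an equivalence.
\end{proof}

The datum $\Bss$ is equivalent to a geometric one. By \eqref{eq:deg} and Lemma~\ref{lem:limit}, it is therefore independent of the chain, up to equivalence.

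\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (b) implies (a).

\medskip
\emph{(a) implies (c).} Suppose that $(Q_j)$ is a relation of degree $k+1$ for $\Bss$. Let $\bg$ be a normalized Gaussian extremizer for $\Bss$. Then $\bff=(g_je(Q_j))$ is also an extremizer for $\Bss$. By \eqref{eq:deg} and dominated convergence, its deficit for $\bB^t$ tends to $0$ as $t\to0$. Changes of variables preserve the distance to $\mathfrak G_k$, so (a) forces $\dist(\bff,\mathfrak G_k)=0$.

Choose $j$ with $Q_j\ne0$. There are then polynomials $P^\nu$ of degree at most $k$ with $\ang{P^\nu-Q_j}\to0$ in Gaussian measure. By Lemma~\ref{lem:poly}, $P^\nu-Q_j-q_\nu\to0$ for suitable integers $q_\nu$. This is impossible, since $Q_j$ has degree $k+1$.

\medskip
\emph{(c) implies (b).} First we verify the hypothesis of (II). If it failed, some maximal chain would have a one-dimensional factor $\bB^{(i)}$, with coordinate $y$. The reciprocals of the exponents $p_j$ with $B_j^{(i)}\ne0$ sum to $1$, so there are at least two such indices. The polynomials $\pm y^{k+1}$ would then form a relation for $\Bss$, contrary to (c).

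Suppose that (b) fails. Then there are normalized $\bff^\nu$ with $\Lambda(\bff^\nu)\ge0$, and numbers $\eps_\nu>\delta(\bff^\nu)$, such that the infimum in (b) for $\bff^\nu$ exceeds $\nu\eps_\nu$. That infimum is bounded, so $\eps_\nu\to0$. By (II), there are tuples $\bg^\nu$ of positive Gaussians with
\[
\dist(|\bff^\nu|,\bg^\nu)^2+\delta(\bg^\nu)\le C\eps_\nu .
\]

The measure $\mu^\nu$ of Lemma~\ref{lem:mod} is Gaussian. After a translation and linear changes of variables, we may assume that $\mu^\nu$ is standard and that the resulting datum $\bB^\nu$ satisfies $B_j^\nu(B_j^\nu)^*=I$. The image of $\mu^\nu$ under $B_j^\nu$ is then standard too. By \eqref{eq:mod1}, the covariance $\Sigma_j^\nu$ of the density $(g_j^\nu)^{p_j}$ tends to $I$. Computing the inverse covariance of $\mu^\nu$ gives
\[
\sum_jp_j^{-1}(B_j^\nu)^*(\Sigma_j^\nu)^{-1}B_j^\nu=I .
\]
Hence a subsequence of the $\bB^\nu$ converges to a geometric datum $\bB^\circ$. By Lemma~\ref{lem:limit} and (c), $\bB^\circ$ has no relation of degree $k+1$.

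The phases $u^\nu$ of $\bff^\nu$ satisfy $\sigma(u^\nu)\le C\eps_\nu$, by \eqref{eq:mod1}. For large $\nu$ in the subsequence, Proposition~\ref{prop:poly} gives polynomials $P_j^\nu$ of degree at most $k$ with $\|u^\nu-P^\nu\|^2\le C\eps_\nu$, where $C$ is independent of $\nu$. The tuple $\bh^\nu=(g_j^\nu e(P_j^\nu))$ belongs to $\mathfrak G_k$, and \eqref{eq:mod2} gives
\[
\dist(\bff^\nu,\bh^\nu)^2+\delta(\bh^\nu)\le C\eps_\nu .
\]
For large $\nu$, this contradicts the choice of $\bff^\nu$.
\end{proof}

\end{document}
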